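\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Generalized actions of skew braces and the classification of set-theoretic solutions of the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. De Commer proved that actions of a skew brace correspond to braided actions, and so give solutions of the set-theoretic reflection equation. We extend this correspondence to all generalized braided actions, and then prove a converse. For any non-degenerate braiding, a single skew brace action provides a terminal object among all solutions of the reflection equation. We show that every invertible solution extends to the structure group, we determine exactly which solutions are restrictions of braided or generalized braided actions, and we classify the invertible solutions by conjugacy classes of subgroups of explicit groups.
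\end{abstract}

\maketitle

\section*{Introduction}

Following a suggestion of V. Drinfeld \cite{Dri92}, set-theoretic solutions $r\colon Z\times Z\to Z\times Z$ of the \emph{braid relation} have been studied through their structure groups \cite{ESS99,LYZ00,Sol00}, and later through \emph{braces} \cite{Rum07} and \emph{skew braces} \cite{GV17}. For non-degenerate solutions this approach is exhaustive. Each of them extends to its structure group, which is a skew brace, and each can be rebuilt from group-theoretic data \cite{Sol00,Bac18}.

The \emph{reflection equation} \cite{Che84} accompanies the braid relation when a boundary is present; see \cite{CCZ13} for its set-theoretic form. K. De Commer \cite{DC19} considered solutions $k\colon Z\times X\to Z\times X$ with an arbitrary set $X$ of boundary states. For $Z$ a skew brace he introduced \emph{generalized braided actions}, and among them the \emph{braided actions}, for which $k$ does not change the result of letting $Z$ act on $X$. His main theorem identifies the braided actions with \emph{actions of the skew brace}. It does not cover the generalized ones, and it does not say which solutions of the reflection equation can be reached in this way.

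Much of the later work concerns \emph{reflections}, the case where $X$ is a point. Reflections for involutive $r$ were constructed and characterized in \cite{SVW20,LV22}. In \cite{AMS24}, reflections were described through the derived rack of $r$, under an additional centralizing or invariance hypothesis. Reflections extend to the structure monoid, see \cite{LV22,Fer25}, and D. Ferri \cite{Fer25} determined which of them extend to a braided action of the structure group on a point. This requires an extra identity, which fails even for the identity reflection unless $r$ is involutive. Dynamical and categorical versions of De Commer's construction appear in \cite{AS22,Shu26}.

We first extend the main theorem of \cite{DC19} to all generalized braided actions (Theorem \ref{TheoEquiv}). We then show that skew braces govern the whole reflection equation. For any invertible non-degenerate $r$, finite or not, we prove the following.
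\begin{itemize}
\item The endomorphisms of the derived rack carry an action of the structure skew brace. The resulting solution receives a unique morphism from every other solution (Theorem \ref{TheoUniv}). In particular, this describes all reflections.
\item A solution extends multiplicatively to the structure group if and only if an explicit map $k^\vee$ is bijective. This holds for every invertible solution, and for every reflection if $Z$ is finite, but it can fail for infinite $Z$ (Theorem \ref{TheoExt} and Example \ref{ExaCounter}).
\item Suppose that $r$ embeds in a skew brace. Then a solution is a restriction of a generalized braided action if and only if $k^\vee$ is injective. Every invertible solution is such a restriction, and every reflection is a restriction of a braided action. For finite data, the skew brace and its action can be taken finite (Theorem \ref{TheoEmb}).
\item All solutions are described by actions with a framing. The indecomposable ones with $k^\vee$ bijective are classified by a rack endomorphism together with a subgroup of an explicit group (Theorems \ref{TheoFramed} and \ref{TheoClass}).
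\end{itemize}
We only treat the untwisted equation. The non-degeneracy of $r$ cannot simply be omitted, see Remark \ref{RemDeg}.

Our changes of coordinates are the guitar maps of \cite{ESS99,LYZ00,Sol00}, extended over the boundary. They play the part of the twist relating reflection equation algebras to FRT algebras \cite{DM03}. Our amplification procedure is modelled on the absorbing extension of \cite{DC19}, and our finite quotients are in the spirit of \cite{LV19}.

There are seven sections. The \emph{first section} defines generalized actions of skew braces. The \emph{second section} collects what we need on the reflection equation and on structure skew braces. The \emph{third section} proves the equivalence with generalized braided actions. The \emph{fourth section} amplifies arbitrary solutions and constructs the universal one. The \emph{fifth section} treats extension to the structure group, and the \emph{sixth section} treats restrictions of braided actions. The \emph{seventh section} contains the classification.

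\section{Skew braces and generalized actions of skew braces}

\begin{Def}[\cite{GV17}]
A \emph{skew brace} is a set $A$ carrying two group laws $\circ$ and $\cdot$, with inverses $\bar a$ and $a^{-1}$ respectively, such that $a\circ(b\cdot c)=(a\circ b)\cdot a^{-1}\cdot(a\circ c)$.
\end{Def}

We write $e$ for the common unit, and usually omit the dot. The maps $\lambda_a,\rho_a$ defined by
\begin{equation}\label{EqLR}
a\circ b=a\,\lambda_a(b)=\rho_a(b)\,a
\end{equation}
give two actions of $(A,\circ)$ by automorphisms of $(A,\cdot)$, see \cite{GV17,DC19}. From \eqref{EqLR} one reads off
\begin{equation}\label{EqBasic}
\lambda_a\rho_a^{-1}(b)=a^{-1}ba,\qquad \lambda_a^{-1}(a)=\rho_a^{-1}(a)=(\bar a)^{-1},
\end{equation}
\begin{equation}\label{EqSandwich}
a\circ(b^{-1}uc)=\rho_a(b)^{-1}\,(a\circ u)\,\lambda_a(c).
\end{equation}
As in \cite{DC19}, the group $(A,\circ)$ acts on $\End(A,\cdot)$ by
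\[
a\diamond\chi=\lambda_a\chi\rho_a^{-1}.
\]

\begin{Def}\label{DefGen}
A \emph{generalized action} of $A$ is a set $X$ with a left action $\circ$ of $(A,\circ)$, a right action $\bullet$ of $(A,\cdot)$ and a map $\pi\colon X\to\End(A,\cdot)$, $x\mapsto\pi_x$, such that
\[
a\circ(x\bullet b)=(a\circ x)\bullet\rho_a(b),\qquad \pi_{a\circ x}=a\diamond\pi_x,\qquad \pi_{x\bullet b}=\pi_x .
\]
\end{Def}

An \emph{action} of $A$ in the sense of \cite{DC19} is a generalized action with $\bullet$ trivial. The first identity in Definition \ref{DefGen} says that the semidirect product
\begin{equation}\label{EqG}
G=(A,\cdot)\rtimes_\rho(A,\circ),\qquad (b,a)(b',a')=(b\rho_a(b'),a\circ a'),
\end{equation}
acts on $X$ by $(b,a)x=(a\circ x)\bullet b^{-1}$.

\begin{Exa}
Any $G$-set becomes a generalized action if we put $\pi_x(a)=e$ for all $x$ and $a$.
\end{Exa}

\begin{Exa}\label{ExaOmega}
Let $(X,\circ,\pi)$ be an action of $A$. By \eqref{EqSandwich}, the set $A\times X$ is a generalized action for
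\[
a\circ(u,x)=(a\circ u,a\circ x),\qquad (u,x)\bullet b=(b^{-1}u\,\pi_x(b),x),\qquad \pi_{(u,x)}=\pi_x .
\]
\end{Exa}

\section{The reflection equation and the structure skew brace}

A \emph{braiding} on a non-empty set $Z$ is a bijection $r(w,z)=(w\rhd z,w\lhd z)$ of $Z\times Z$ with $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$. It is \emph{non-degenerate} if all maps $z\mapsto w\rhd z$ and $w\mapsto w\lhd z$ are bijective.

\begin{Def}
A \emph{solution} over a set $X$ is a map $k\colon Z\times X\to Z\times X$ satisfying the reflection equation
\begin{equation}\label{EqRE}
r_{12}k_{23}r_{12}k_{23}=k_{23}r_{12}k_{23}r_{12}
\end{equation}
on $Z\times Z\times X$. A \emph{morphism} from $(X,k)$ to $(X',k')$ is a map $\varphi\colon X\to X'$ with $(\id\times\varphi)k=k'(\id\times\varphi)$. A solution over a point, viewed as a map $Z\to Z$, is a \emph{reflection}.
\end{Def}

Every skew brace $A$ has a non-degenerate braiding $r_A$, determined by $a\rhd b=\lambda_a(b)$ and $(a\rhd b)\circ(a\lhd b)=a\circ b$ \cite{LYZ00,GV17}. By \eqref{EqLR} we have $a\lhd b=\rho_{a\rhd b}^{-1}(a)$. We write $m_A(a,b)=a\circ b$.

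\begin{Def}[\cite{DC19}]
A \emph{generalized braided action} of $A$ is an action $m_X(a,x)=a\circ x$ of $(A,\circ)$ on a set $X$, together with a solution $k$ over $X$ for $r=r_A$, such that
\begin{align}
k(m_A\times\id)&=(m_A\times\id)\,k_{23}r_{12}k_{23},\qquad k(e,x)=(e,x),\label{EqMult}\\
k(\id\times m_X)&=(\id\times m_X)\,r_{12}k_{23}r_{12}.\label{EqMod}
\end{align}
It is a \emph{braided action} if moreover $m_Xk=m_X$.
\end{Def}

In \cite{DC19} the reflection equation is not part of the definition of a braided action, but is shown to follow from the other axioms. We call a map $k$ satisfying \eqref{EqMult} \emph{multiplicative}.

A \emph{rack} is a set with an operation $*$ for which all maps $z\mapsto z*w$ are automorphisms. The next theorem is \cite[Theorems 2.2--2.5]{Sol00}, where left and right are interchanged and the language of bijective cocycles is used. See also \cite{LYZ00}, and \cite{GV17} for the translation to skew braces.

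\begin{Theorem}\label{TheoStruct}
Let $r$ be a non-degenerate braiding on $Z$, and define $*$ by $w*(w\rhd z)=(w\rhd z)\rhd(w\lhd z)$.
\begin{enumerate}
\item $(Z,*)$ is a rack, called the \emph{derived rack}.
\item Let $(A,\circ)$ be the group with generators $|z|$, $z\in Z$, and relations $|w|\circ|z|=|w\rhd z|\circ|w\lhd z|$. It acts on $(Z,*)$ by automorphisms through $\lambda_{|w|}(z)=w\rhd z$.
\item $(A,\circ)$ has a skew brace structure such that $|\lambda_a(z)|=\lambda_a(|z|)$, and such that $(A,\cdot)$ is presented by the generators $|z|$ and the relations $|z|\cdot|w|=|w|\cdot|z*w|$.
\end{enumerate}
\end{Theorem}

We call $A$ the \emph{structure skew brace} of $r$. The following two cases will be treated simultaneously.
\begin{itemize}
\item[(I)] $A$ is any skew brace, $Z=A$, $r=r_A$, $|z|=z$ and $z*w=w^{-1}zw$.
\item[(II)] $r$ is any non-degenerate braiding on $Z$, and $A$, $|z|$ and $*$ are as in Theorem \ref{TheoStruct}.
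\end{itemize}
Elements of $Z$ act through their images in $A$. Thus $\lambda_z$, $z\circ x$ and $\bar z$ stand for $\lambda_{|z|}$, $|z|\circ x$ and $\overline{|z|}$.

\begin{Lem}\label{LemRho}
In both cases, $(A,\circ)$ has actions $\lambda$ and $\rho$ on $(Z,*)$ by automorphisms such that $|\lambda_a(z)|=\lambda_a(|z|)$, $|\rho_a(z)|=\rho_a(|z|)$ and
\begin{equation}\label{EqrZ}
z*w=\lambda_w\rho_w^{-1}(z),\qquad r(w,z)=(v,\rho_v^{-1}(w))\quad\text{where } v=\lambda_w(z).
\end{equation}
\end{Lem}

\begin{proof}
Case (I) is clear from \eqref{EqBasic}. In case (II), the presentation of $(A,\cdot)$ gives a right action $z\mapsto z^a$ by rack automorphisms, with $z^{|w|}=z*w$. The identities $|z^a|=a^{-1}|z|a$ and $\lambda_b(z^a)=\lambda_b(z)^{\lambda_b(a)}$ hold for generators $a$, hence for all $a$. Put $\rho_a(z)=\lambda_a(z)^{a^{-1}}$. Then
\[
\rho_a\rho_b(z)=\lambda_{a\circ b}(z)^{\lambda_a(b)^{-1}a^{-1}}=\rho_{a\circ b}(z),\qquad |\rho_a(z)|=a\lambda_a(|z|)a^{-1}=\rho_a(|z|),
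\]
and $\lambda_w\rho_w^{-1}(z)=z^{|w|}=z*w$. Finally, the definition of $*$ gives $w\lhd z=\lambda_v^{-1}(w*v)=\rho_v^{-1}(w)$.
\end{proof}

For any map $\chi\colon Z\to Z$ we again write $a\diamond\chi=\lambda_a\chi\rho_a^{-1}$. This action preserves the set
\[
E=\End(Z,*).
\]

\section{Equivalence between generalized actions and generalized braided actions}

We work in case (I) or (II), and fix a set $Y$ with an action $\circ$ of $(A,\circ)$. Let $J_1(z,x)=(z,z\circ x)$. For an arbitrary map $k\colon Z\times Y\to Z\times Y$, we write
\[
\kappa=J_1kJ_1^{-1},\qquad \kappa(z,y)=(\pi_y(z),y\bullet z).
\]
This identifies maps $k$ with pairs $(\pi,\bullet)$, by means of
\begin{equation}\label{Eqk}
k(z,x)=\bigl(\pi_y(z),\ \overline{\pi_y(z)}\circ(y\bullet z)\bigr),\qquad y=z\circ x.
\end{equation}
The group $(A,\circ)$ acts diagonally on $Z\times Y$ and on $Z\times Z\times Y$ in two ways, using either $\rho$ or $\lambda$ on the factors $Z$. We call these the \emph{$\rho$-action} and the \emph{$\lambda$-action}.

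\begin{Def}
The map $k$ is \emph{equivariant} if $\kappa$ intertwines the $\rho$-action with the $\lambda$-action, that is,
\begin{equation}\label{EqEquivariant}
\pi_{a\circ y}=a\diamond\pi_y,\qquad a\circ(y\bullet z)=(a\circ y)\bullet\rho_a(z).
\end{equation}
\end{Def}

Define three bijections of $Z\times Z\times Y$ by
\[
J(w,z,x)=(w,\lambda_w(z),w\circ z\circ x),\qquad J'(w,z,x)=(\rho_w(z),w,w\circ z\circ x),\qquad s(v,w,y)=(w,v*w,y).
\]

\begin{Lem}\label{LemCoord}
We have $J'r_{12}=J=sJ'$ and $Jr_{12}=sJ$. For any $k$,
\begin{equation}\label{Eqk23}
Jk_{23}J'^{-1}(v,w,y)=\Bigl(w,\ (w\diamond\pi_{\bar w\circ y})(v),\ w\circ\bigl((\bar w\circ y)\bullet\rho_w^{-1}(v)\bigr)\Bigr).
\end{equation}
If $k$ is equivariant, the map $\Theta=Jk_{23}r_{12}k_{23}J'^{-1}$ is given by
\begin{equation}\label{EqTheta}
\Theta(v,w,y)=\bigl(\pi_y(v),\ \pi_{y\bullet v}(w),\ (y\bullet v)\bullet w\bigr),
\end{equation}
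and \eqref{EqRE} holds at a point $\xi$ if and only if $s\Theta=\Theta s$ holds at $J'(\xi)$.
\end{Lem}

\begin{proof}
Let $r(w,z)=(v,t)$ and $y=w\circ z\circ x=v\circ t\circ x$. By \eqref{EqrZ},
\[
J'(v,t,x)=(w,v,y)=J(w,z,x),\qquad J(v,t,x)=(v,w*v,y)=s(w,v,y).
\]
Hence $J'r_{12}=J$ and $Jr_{12}=sJ$, and then $sJ'=sJr_{12}^{-1}=J$.

If $J'(w,z,x)=(v,w,y)$, then $z=\rho_w^{-1}(v)$ and $z\circ x=\bar w\circ y$. So \eqref{Eqk23} follows from \eqref{Eqk}. For equivariant $k$, the right hand side of \eqref{Eqk23} equals $(w,\pi_y(v),y\bullet v)$. Since $J'r_{12}J^{-1}=\id$, the map $\Theta$ is the square of this map, which gives \eqref{EqTheta}. Finally, composing the two sides of \eqref{EqRE} with $J$ on the left gives $s\Theta J'$ and $\Theta sJ'$.
\end{proof}

\begin{Prop}\label{PropRE}
An equivariant map $k$ is a solution if and only if, for all $y\in Y$ and $v,w\in Z$,
\begin{equation}\label{EqZAct}
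\pi_{y\bullet v}=\pi_y,\qquad \pi_y\in E,\qquad (y\bullet v)\bullet w=(y\bullet w)\bullet(v*w).
\end{equation}
\end{Prop}

\begin{proof}
Compare the components of
\begin{align*}
s\Theta(v,w,y)&=\bigl(\pi_{y\bullet v}(w),\ \pi_y(v)*\pi_{y\bullet v}(w),\ (y\bullet v)\bullet w\bigr),\\
\Theta s(v,w,y)&=\bigl(\pi_y(w),\ \pi_{y\bullet w}(v*w),\ (y\bullet w)\bullet(v*w)\bigr).\qedhere
\end{align*}
\end{proof}

\begin{Theorem}\label{TheoEquiv}
Let $A$ be a skew brace, and let $(X,\circ)$ be an action of $(A,\circ)$. The formula
\[
k(a,x)=\Bigl(\pi_{a\circ x}(a),\ \overline{\pi_{a\circ x}(a)}\circ\bigl((a\circ x)\bullet a\bigr)\Bigr)
\]
defines a bijection between generalized actions $(X,\circ,\bullet,\pi)$ and generalized braided actions $(X,\circ,k)$. The latter is a braided action if and only if $\bullet$ is trivial.
\end{Theorem}

The case where $\bullet$ is trivial is the main theorem of \cite{DC19}.

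\begin{proof}
We are in case (I), with $Y=X$. Let $\pr_{ij}$ denote the projection onto the factors $i$ and $j$. Then $J_1(\id\times m_X)=\pr_{13}J$ and $\pr_{13}s=\pr_{23}$. Compose \eqref{EqMod} with $J_1$ on the left and with $J^{-1}$ on the right. By Lemma \ref{LemCoord}, it becomes
\[
\kappa\,\pr_{13}=\pr_{23}\,Jk_{23}J'^{-1}.
\]
By \eqref{Eqk23}, this says exactly that $k$ is equivariant. Assume from now on that this is so.

Put $\mu(v,w,y)=(vw,y)$. By \eqref{EqLR} we have $J_1(m_A\times\id)=\mu J=\mu J'$. So the first identity of \eqref{EqMult} holds at a point $\xi$ if and only if $\kappa\mu=\mu\Theta$ holds at $(v,w,y)=J'(\xi)$, that is,
\begin{equation}\label{EqCocycle}
\pi_y(vw)=\pi_y(v)\,\pi_{y\bullet v}(w),\qquad y\bullet(vw)=(y\bullet v)\bullet w.
\end{equation}
The second identity of \eqref{EqMult} says that $\pi_y(e)=e$ and $y\bullet e=y$.

Suppose that $k$ is a generalized braided action. Then $\bullet$ is a right action, and Proposition \ref{PropRE} gives $\pi_{y\bullet v}=\pi_y$. Hence each $\pi_y$ is an endomorphism by \eqref{EqCocycle}, and we have a generalized action. Conversely, a generalized action clearly satisfies \eqref{EqEquivariant}, \eqref{EqZAct}, \eqref{EqCocycle} and the unit conditions. Finally, $m_Xk(a,x)=(a\circ x)\bullet a$, which proves the last claim.
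\end{proof}

\section{Amplification and the universal solution}

A general solution comes without an action of $(A,\circ)$. We now adjoin one freely. For a set $X$, put
\[
X^\sharp=A\times X,\qquad a\circ(u,x)=(a\circ u,x),\qquad p(u,x)=u,
\]
and identify $X$ with $\{e\}\times X$.

\begin{Lem}\label{LemOrbits}
The $\rho$-action and the $\lambda$-action on $Z\times X^\sharp$ are free, and the set
\[
S=J_1(Z\times X)=\{(z,(|z|,x))\mid z\in Z,\ x\in X\}
\]
meets each orbit of either action exactly once. The set $J'(Z\times Z\times X)$ meets each orbit of the $\rho$-action on $Z\times Z\times X^\sharp$. Moreover, $z\mapsto\rho_z^{-1}(z)$ is a bijection of $Z$.
\end{Lem}

\begin{proof}
Freeness is clear. For $c,u\in A$, we have by \eqref{EqLR} and \eqref{EqBasic} that
\[
a\circ u=\rho_a(c)\iff \bar a=c^{-1}u,\qquad\qquad a\circ u=\lambda_a(c)\iff\bar a=uc^{-1}.
\]
Taking $c=|z|$ proves the claim on $S$. By \eqref{EqLR}, the set $J'(Z\times Z\times X)$ consists of all triples $(v,w,(|v||w|,x))$, so the second claim follows with $c=|v||w|$. Lastly, the map
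\begin{equation}\label{Eqq}
q\colon Z\times X^\sharp\to Z\times X,\qquad q(z,(u,x))=(\rho_u^{-1}(z),x)
\end{equation}
is surjective, and its fibres are the $\rho$-orbits. So it is bijective on $S$, which gives the last claim when $X$ is a point.
\end{proof}

\begin{Prop}\label{PropAmp}
Every map $k\colon Z\times X\to Z\times X$ extends uniquely to an equivariant map $k^\sharp$ on $Z\times X^\sharp$. It has the following properties.
\begin{enumerate}
\item $k^\sharp$ is a solution if and only if $k$ is.
\item $k^\sharp$ is injective, respectively bijective, if and only if $k$ is.
\item For all $y\in X^\sharp$ and $z\in Z$,
\begin{equation}\label{EqFrame}
p(y\bullet z)=|z|^{-1}\,p(y)\,|\pi_y(z)|.
\end{equation}
\item Let $k'$ be an equivariant map on $Z\times Y$, and let $\varphi\colon X\to Y$ satisfy $(\id\times\varphi)k=k'(\id\times\varphi)$. Then the map $\varphi^\sharp(u,x)=u\circ\varphi(x)$ preserves $\circ$, $\bullet$ and $\pi$.
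\end{enumerate}
\end{Prop}

\begin{proof}
Saying that $k^\sharp$ extends $k$ prescribes $\kappa=J_1k^\sharp J_1^{-1}$ on $S$:
\begin{equation}\label{EqOnS}
\kappa(z,(|z|,x))=(z',(|z'|,x')),\qquad\text{where } k(z,x)=(z',x').
\end{equation}
By Lemma \ref{LemOrbits}, this has a unique extension intertwining the $\rho$-action with the $\lambda$-action. As $\kappa(S)\subseteq S$, the same lemma gives (2).

By \eqref{EqTheta}, the map $\Theta$ intertwines the $\rho$-action with the $\lambda$-action, and $s$ commutes with both. So the set of points where $s\Theta=\Theta s$ is a union of $\rho$-orbits. By Lemma \ref{LemCoord}, it contains $J'(Z\times Z\times X)$ if and only if $k$ is a solution. Now (1) follows from Lemma \ref{LemOrbits}.

Identity \eqref{EqFrame} holds on $S$ by \eqref{EqOnS}, and it is preserved by the $\rho$-action because of \eqref{EqSandwich}. This proves (3). For (4), note that $\id\times\varphi^\sharp$ commutes with $J_1$ and with both actions. It intertwines the two maps $\kappa$ on $S$, and therefore everywhere.
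\end{proof}

When $k$ is a generalized braided action, $k^\sharp$ is the absorbing extension of \cite{DC19}.

\begin{Def}
A \emph{$Z$-action} is an $(A,\circ)$-set $Y$ with maps $\bullet\colon Y\times Z\to Y$ and $\pi\colon Y\to E$ satisfying \eqref{EqEquivariant} and \eqref{EqZAct}. It is \emph{non-degenerate} if all maps $y\mapsto y\bullet z$ are bijective.
\end{Def}

By Proposition \ref{PropRE}, each $Z$-action gives a solution through \eqref{Eqk}. By Proposition \ref{PropAmp}, each solution $(X,k)$ is contained in the $Z$-action $X^\sharp$.

From now on we are in case (II), unless stated otherwise. By the presentation of $(A,\cdot)$, each $\chi\in E$ induces $\tilde\chi\in\End(A,\cdot)$ with $\tilde\chi(|z|)=|\chi(z)|$, and the map $\chi\mapsto\tilde\chi$ commutes with $\diamond$. We say that a map $\tilde k$ on $A\times X$ \emph{extends} a map $k$ on $Z\times X$ if $\tilde k(|z|,x)=(|z'|,x')$ whenever $k(z,x)=(z',x')$.

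\begin{Lem}\label{LemToA}
If $Y$ is a non-degenerate $Z$-action, then $\bullet$ induces a right action of $(A,\cdot)$, and $(Y,\circ,\bullet,\tilde\pi)$ is a generalized action of $A$. Its generalized braided action extends the solution given by $Y$.
\end{Lem}

\begin{proof}
The last identity in \eqref{EqZAct} is the defining relation of $(A,\cdot)$, so $\bullet$ induces a right action. The identities of Definition \ref{DefGen} hold when $b$ is a generator, hence for all $b$. The last claim follows from \eqref{Eqk}.
\end{proof}

The set $E$ is a $Z$-action for $\diamond$, with $\bullet$ trivial and $\pi=\id_E$. Hence it is an action of the structure skew brace in the sense of \cite{DC19}. The associated solution is
\[
k_E(z,\chi)=\bigl(z',\ \overline{z'}\diamond(z\diamond\chi)\bigr),\qquad z'=(z\diamond\chi)(z).
\]

\begin{Theorem}\label{TheoUniv}
Let $r$ be a non-degenerate braiding on $Z$, and let $k(z,x)=(f(z,x),g(z,x))$ be any solution over any set $X$. There are unique maps $\chi_x\colon Z\to Z$ with
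\begin{equation}\label{EqChi}
f(z,x)=\lambda_z\chi_x\rho_z^{-1}(z).
\end{equation}
They are endomorphisms of the derived rack, and $x\mapsto\chi_x$ is the unique morphism from $(X,k)$ to $(E,k_E)$.
\end{Theorem}

\begin{proof}
The maps $\chi_x$ exist and are unique because $z\mapsto\rho_z^{-1}(z)$ is bijective. In $X^\sharp$ we have
\[
f(z,x)=\pi_{z\circ x}(z)=(z\diamond\pi_x)(z),
\]
so $\chi_x=\pi_x\in E$. The map $\pi\colon X^\sharp\to E$ preserves $\circ$, $\bullet$ and $\pi$, by \eqref{EqEquivariant} and \eqref{EqZAct}. By \eqref{Eqk} it is a morphism of solutions, and so is its restriction to $X$. Any morphism $X\to E$ satisfies \eqref{EqChi}, and therefore equals this one.
\end{proof}

\begin{Cor}\label{CorRefl}
Let $k\colon Z\to Z$ be a map, and define $\chi\colon Z\to Z$ by $k(z)=\lambda_z\chi\rho_z^{-1}(z)$. Then $k$ is a reflection if and only if $\chi$ is an endomorphism of the derived rack and $k(z)\diamond\chi=z\diamond\chi$ for all $z\in Z$.
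\end{Cor}

\begin{proof}
The condition says that $\chi\in E$ and that $k_E(z,\chi)=(k(z),\chi)$ for all $z$. It is sufficient because $k_E$ is a solution, and necessary by Theorem \ref{TheoUniv}.
\end{proof}

For maps $k$ commuting with all $\lambda_z$, a criterion of this kind is given in \cite{AMS24}, where one-sided non-degeneracy suffices. For involutive $r$, compare \cite{LV22}.

\begin{Rem}\label{RemDeg}
By Theorem \ref{TheoUniv}, the map $f(\,\cdot\,,x)$ determines all maps $f(\,\cdot\,,g(z,x))$, by a rule that does not depend on the solution. This fails for degenerate braidings. Indeed, if $r$ is the identity and $Z$ has at least two elements, then every map $k$ is a solution.
\end{Rem}

\section{Extension to the structure group}

\begin{Def}
For a solution $k$, in case (I) or (II), put
\[
k^\vee(z,x)=(\rho_{z'}^{-1}(z),x'),\qquad\text{where } k(z,x)=(z',x').
\]
We call $k$ \emph{non-degenerate} if $k^\vee$ is a bijection of $Z\times X$.
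\end{Def}

By \eqref{EqrZ}, we have $\rho_{z'}^{-1}(z)=z\lhd t$, where $t$ is defined by $z\rhd t=z'$. So $k^\vee$ is expressed directly in terms of $r$ and $k$.

\begin{Lem}\label{LemVee}
The following holds in both cases (I) and (II).
\begin{enumerate}
\item For a solution $(X,k)$, the map $k^\vee$ is injective, respectively bijective, if and only if all maps $y\mapsto y\bullet z$ on $X^\sharp$ are.
\item If $k$ is the solution given by a $Z$-action $Y$, then $k^\vee$ is injective, respectively bijective, if and only if all maps $y\mapsto y\bullet z$ on $Y$ are.
\end{enumerate}
\end{Lem}

\begin{proof}
The map $\Phi(z,y)=(z,y\bullet z)$ on $Z\times X^\sharp$ commutes with the free $\rho$-action. So it is injective or bijective exactly when the induced map on orbits is. By \eqref{Eqq} and \eqref{EqOnS}, we have $q\Phi J_1=k^\vee$ on $Z\times X$. Now (1) follows from Lemma \ref{LemOrbits}.

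For (2), apply Proposition \ref{PropAmp}(3) and (4) with $\varphi=\id_Y$. The bijection $Y^\sharp\to A\times Y$, $(u,x)\mapsto(u,u\circ x)$, turns the action of $z$ into
\[
(u,y)\mapsto(|z|^{-1}u\,|\pi_y(z)|,\ y\bullet z).
\]
This map covers $y\mapsto y\bullet z$ and is bijective on each fibre. So (2) follows from (1).
\end{proof}

\begin{Prop}\label{PropInv}
Let $k$ be a solution.
\begin{enumerate}
\item If $k$ is injective, or if $k$ is a reflection, then $k^\vee$ is injective.
\item $k$ is bijective if and only if $k$ is non-degenerate and all $\chi_x$ are bijective.
\end{enumerate}
\end{Prop}

\begin{proof}
A reflection is a subsolution of $(E,k_E)$, and $k_E^\vee$ is bijective by Lemma \ref{LemVee}(2). This settles (1) for reflections.

On $Z\times X^\sharp$, put $\Phi(z,y)=(z,y\bullet z)$ and $\Psi(z,y)=(\pi_y(z),y)$. Then $\kappa=\Psi\Phi$ by \eqref{EqZAct}. Since $\pi_{(u,x)}=u\diamond\chi_x$, the map $\Psi$ is bijective if and only if all $\chi_x$ are. By Proposition \ref{PropAmp}(2) and Lemma \ref{LemVee}(1), it is enough to show that $\Phi$ and $\Psi$ are both injective if $\kappa$ is. Indeed, if $\kappa$ is moreover surjective, then $\Psi$ is bijective, and hence so is $\Phi$.

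So let $\kappa$ be injective. Clearly $\Phi$ is injective. Suppose that $\pi_y(z)=\pi_y(w)$, and choose $t$ with $t*w=z$. By \eqref{EqZAct},
\[
\kappa(w,y\bullet t)=\bigl(\pi_y(w),(y\bullet t)\bullet w\bigr)=\bigl(\pi_y(z),(y\bullet w)\bullet z\bigr)=\kappa(z,y\bullet w).
\]
Hence $w=z$, and $\Psi$ is injective.
\end{proof}

If $k$ is non-degenerate, then $X^\sharp$ is a generalized action of $A$ by Lemmas \ref{LemVee} and \ref{LemToA}. In this case \eqref{EqFrame} extends to
\begin{equation}\label{EqFrameA}
p(y\bullet a)=a^{-1}\,p(y)\,\tilde\pi_y(a),\qquad a\in A,
\end{equation}
since the elements $a$ for which this holds for all $y$ form a subgroup of $(A,\cdot)$.

\begin{Theorem}\label{TheoExt}
Let $r$ be a non-degenerate braiding with structure skew brace $A$, and let $k$ be a solution over $X$. Then $k$ extends to a multiplicative map $\tilde k\colon A\times X\to A\times X$ if and only if $k$ is non-degenerate. The extension is unique, and it solves the reflection equation for $r_A$.

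In particular, every bijective solution extends, and if $Z$ is finite then every reflection extends.
\end{Theorem}

\begin{proof}
Let $k$ be non-degenerate. By Theorem \ref{TheoEquiv}, the set $X^\sharp$ carries a generalized braided action of $A$, which extends $k^\sharp$. For $x\in X$ and $y=a\circ x$, identity \eqref{EqFrameA} gives $p(y\bullet a)=\tilde\pi_y(a)$, so that $\overline{\tilde\pi_y(a)}\circ(y\bullet a)\in X$. The generalized braided action therefore restricts to a map $\tilde k$ on $A\times X$. This is a multiplicative solution extending $k$.

Conversely, let $\tilde k$ be a multiplicative extension. Applying Proposition \ref{PropAmp} to $\tilde k$ in case (I), we obtain a second pair $(\pi',\bullet')$ on the same set $X^\sharp$. As in the proof of Theorem \ref{TheoEquiv}, this pair satisfies \eqref{EqCocycle} on $J'(A\times A\times X)$, and $x\bullet'e=x$ for $x\in X$. These identities are preserved by the $\rho$-action, so they hold everywhere by Lemma \ref{LemOrbits}. In particular, $\bullet'$ is a group action. The identities
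\[
y\bullet'|z|=y\bullet z,\qquad \pi'_y(|z|)=|\pi_y(z)|
\]
hold on $S$ by \eqref{EqOnS}, hence everywhere. The first one shows that $k$ is non-degenerate. Together with \eqref{EqCocycle} they determine $\bullet'$ and $\pi'$, because the $|z|$ generate $(A,\cdot)$. So $\tilde k$ is unique.

The last assertions follow from Proposition \ref{PropInv}.
\end{proof}

The finiteness assumption on $Z$ cannot be removed, even for involutive $r$.

\begin{Exa}\label{ExaCounter}
Let $R$ be the set of fractions with even numerator and odd denominator. The additive group $Z=R\times R$ is a skew brace for
\[
(a,b)\circ(a',b')=(a+a'+aa',\ b+b'+ab').
\]
Let $r$ be its braiding. The derived rack is trivial, so $E$ consists of all maps $Z\to Z$, and $\lambda_{(a,b)}=\rho_{(a,b)}$ is multiplication by $1+a$. Define
\[
\chi(0,b)=(b,0)\quad\text{if } b>0,\qquad \chi(z)=z\quad\text{for all other } z.
\]
Then $(z\diamond\chi)(z)=\chi(z)$ for all $z$, and $\chi$ commutes with multiplication by $1+b$ for $b>0$. By Corollary \ref{CorRefl}, $k=\chi$ is a reflection.

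The map $k^\vee$ sends $(0,b)$ to $(0,b/(1+b))$ if $b>0$, fixes $(0,b)$ if $b\le0$, and sends elements with non-zero first coordinate to elements of the same kind. So $(0,2)$ is not in its image, and $k$ has no multiplicative extension to the structure group.
\end{Exa}

\section{Restrictions of braided actions}

\begin{Def}
A solution $(X,k)$ is a \emph{restriction} of a generalized braided action $(X',k')$ of a skew brace $B$ if there are injections $i\colon Z\to B$ and $j\colon X\to X'$ with
\[
(i\times i)\,r=r_B\,(i\times i),\qquad (i\times j)\,k=k'\,(i\times j).
\]
\end{Def}

Such a map $i$ induces a homomorphism $(A,\circ)\to(B,\circ)$, which we also denote by $i$. So it can only exist if $z\mapsto|z|$ is injective. In that case $r$ is called an \emph{injective} braiding \cite{Sol00}, and $i(z)=|z|$ is a possible choice. All involutive non-degenerate braidings are injective \cite{ESS99}. The next lemma does not need this assumption.

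\begin{Lem}\label{LemLoc}
A $Z$-action $Y$ on which all maps $y\mapsto y\bullet z$ are injective embeds in a non-degenerate $Z$-action.
\end{Lem}

\begin{proof}
Call a \emph{$\bullet$-set} any set with injective maps $y\mapsto y\bullet z$ satisfying the last identity of \eqref{EqZAct}. Fix a $\bullet$-set $U$ and $z\in Z$. Let $U'$ be the same set with $y\bullet'w=y\bullet(w*z)$. This is a $\bullet$-set, and $\phi(y)=y\bullet z$ is an embedding of $\bullet$-sets $U\to U'$. Choose $t$ with $t*z=z$. Then $(y\bullet't)\bullet'z=(y\bullet'z)\bullet'z$, so that
\[
\phi(y)=y\bullet't=y\bullet'z.
\]
Thus $U$ embeds in a $\bullet$-set in which all its elements lie in the image of the action of $z$.

Start from $Y$ and carry out this construction for every $z$, along a well-ordering of $Z$, taking unions at limit stages. Repeat the whole process countably many times. The union $Y_\infty\supseteq Y$ is a $\bullet$-set on which every $z$ acts bijectively, hence a right $(A,\cdot)$-set.

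Now let $\tilde Y$ be the quotient of $Y\times A$ by the equivalence relation generated by $(y\bullet z,b)\sim(y,|z|b)$. The formulas
\[
a\circ[y,b]=[a\circ y,\rho_a(b)],\qquad [y,b]\bullet z=[y,b|z|],\qquad \pi_{[y,b]}=\pi_y
\]
are well defined by \eqref{EqEquivariant} and \eqref{EqZAct}, and make $\tilde Y$ a non-degenerate $Z$-action. The map $y\mapsto[y,e]$ preserves $\circ$, $\bullet$ and $\pi$. It is injective, because $[y,b]\mapsto y\bullet b$ is a well-defined map $\tilde Y\to Y_\infty$.
\end{proof}

We write $\approx$ for the equivalence relation on $X^\sharp$ generated by $y\approx y\bullet z$.

\begin{Theorem}\label{TheoEmb}
Let $r$ be an injective non-degenerate braiding on $Z$, and let $k$ be a solution over $X$.
\begin{enumerate}
\item $k$ is a restriction of a generalized braided action if and only if $k^\vee$ is injective. This holds whenever $k$ is injective.
\item $k$ is a restriction of a braided action if and only if distinct points of $X$ are inequivalent for $\approx$. This holds whenever the maps $\chi_x$ are pairwise distinct, and in particular for every reflection.
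\item If $Z$ and $X$ are finite, then the skew brace and the set on which it acts can be chosen finite in both (1) and (2).
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) If $k$ is a restriction of $k'$, then $(i\times j)k^\vee=k'^\vee(i\times j)$. The map $k'^\vee$ is bijective by Theorem \ref{TheoEquiv} and Lemma \ref{LemVee}(2) in case (I). So $k^\vee$ is injective. Conversely, let $k^\vee$ be injective. By Lemmas \ref{LemVee} and \ref{LemLoc}, the $Z$-action $X^\sharp$ embeds in a non-degenerate one, and Lemma \ref{LemToA} gives the required generalized braided action of $A$. The last claim is Proposition \ref{PropInv}(1).

(2) Let $k$ be a restriction of a braided action $(X',k')$, and put $j^\sharp(u,x)=i(u)\circ j(x)$. By \eqref{EqOnS} and $m_{X'}k'=m_{X'}$, we have $j^\sharp(y\bullet z)=j^\sharp(y)$ for $(z,y)\in S$. By equivariance this holds for all $(z,y)$. Since $j$ is injective, distinct points of $X$ are inequivalent.

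Conversely, $\circ$ and $\pi$ descend to $W=X^\sharp/{\approx}$, which becomes a $Z$-action with $\bullet$ trivial. It gives a braided action of $A$, and $X\to W$ is a morphism of solutions, injective by assumption. The last claim holds because $\pi$ is constant on equivalence classes and $\pi_x=\chi_x$.

(3) Let $K$ be the set of $a\in A$ with $\lambda_a=\rho_a=\id_Z$. It is a normal subgroup of finite index in $(A,\circ)$. For $c\in K$, the maps $\lambda_c$ and $\rho_c$ are also trivial on $A$, so that $c\circ b=cb=bc$ for all $b$. Hence $K$ is a central subgroup of finite index in the finitely generated group $(A,\cdot)$, compare \cite[Theorem 2.6]{Sol00}. In particular, $K$ is finitely generated abelian and $(A,\cdot)$ is residually finite.

Let $I$ be the subgroup of $(A,\cdot)$ generated by the $n$th powers. It is stable under all endomorphisms of $(A,\cdot)$. It has finite index, since it contains the $n$th powers of the elements of $K$. Moreover, it lies in any prescribed subgroup of finite index when $n$ is sufficiently divisible. We may thus assume that $I\subseteq K$, and that $Z\to A/I$ is injective. For $c\in I$ we have $a\circ c\circ\bar a=a\circ(c\bar a)=\rho_a(c)\in I$. So $I$ is normal for both laws, with the same cosets, and $B=A/I$ is a finite skew brace.

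In the situation of (1), let $Y=X^\sharp$, which is non-degenerate because $Z\times X$ is finite. In the situation of (2), let $Y=W$. The sets $I\backslash Y$ and $K\backslash Y$ of $\circ$-orbits are finite. As $K$ acts trivially on $Z$, $A$ and $E$, the maps $\bullet$ and $\pi$ descend to both sets. Each $\tilde\pi_y$ descends to $B$. It remains to choose $n$ such that $X\to I\backslash Y$ is injective and $I$ acts trivially on $I\backslash Y$ through $\bullet$. Then $I\backslash Y$ is the required generalized action of $B$.

For $Y=X^\sharp$, injectivity is clear. Choose $n$ such that $I$ acts trivially through $\bullet$ on the finite set $K\backslash Y$. For $c\in I$ and $y=(u,x)$, this choice and \eqref{EqFrameA} give
\[
y\bullet c=(c^{-1}u\,\tilde\pi_y(c),x)\in I\circ y .
\]

For $Y=W$, the action $\bullet$ is trivial. Suppose that $x,x'\in X$ are distinct and that $x'=c\circ x$ in $W$ with $c\in K$. Then $c$ is not in the stabilizer $K_x$ of $x$ in $K$. Since $K/K_x$ is finitely generated abelian, some subgroup $K'$ of finite index in $K$ contains $K_x$ but not $c$. If $I\subseteq K'$, then $x'\notin I\circ x$. There are only finitely many pairs $x,x'$, so a suitable $n$ exists.
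\end{proof}

\begin{Exa}
If $Z$ is a point, a solution is an arbitrary map $g\colon X\to X$, and $k^\vee=g$. It is a restriction of a generalized braided action if and only if $g$ is injective, and of a braided action if and only if $g=\id_X$. So neither condition in Theorem \ref{TheoEmb} is automatic, and braided actions do not suffice even for bijective solutions.
\end{Exa}

\section{Classification of solutions}

In this section $r$ is again an arbitrary non-degenerate braiding.

\begin{Def}
A \emph{framing} of a $Z$-action $Y$ is a map $p\colon Y\to A$ satisfying $p(a\circ y)=a\circ p(y)$ and \eqref{EqFrame}. Morphisms of framed $Z$-actions are the maps preserving $\circ$, $\bullet$, $\pi$ and $p$.
\end{Def}

\begin{Theorem}\label{TheoFramed}
The constructions $X\mapsto X^\sharp$ and $Y\mapsto p^{-1}(e)$ are mutually inverse equivalences between the category of all solutions of the reflection equation and the category of framed $Z$-actions. Non-degenerate solutions correspond to non-degenerate $Z$-actions.
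\end{Theorem}

\begin{proof}
By Proposition \ref{PropAmp}, $X^\sharp$ is a framed $Z$-action with $p^{-1}(e)=X$. Conversely, let $Y$ be framed and put $X=p^{-1}(e)$. For $x\in X$ and $y=z\circ x$, identity \eqref{EqFrame} gives $p(y\bullet z)=|\pi_y(z)|$. So the solution \eqref{Eqk} restricts to $X$. The map $X^\sharp\to Y$, $(u,x)\mapsto u\circ x$, is a bijection preserving $p$, and it preserves $\circ$, $\bullet$ and $\pi$ by Proposition \ref{PropAmp}(4).

A morphism of framed actions restricts to a morphism of solutions, and is determined by this restriction. Every morphism of solutions arises in this way, again by Proposition \ref{PropAmp}(4). The last claim is Lemma \ref{LemVee}(1).
\end{proof}

Let $G$ be the group \eqref{EqG}, and let $\Omega=A\times E$ be the $G$-set obtained from the action $E$ by Example \ref{ExaOmega}:
\[
a\circ(u,\chi)=(a\circ u,a\diamond\chi),\qquad (u,\chi)\bullet b=(b^{-1}u\,\tilde\chi(b),\chi).
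\]
For $\chi\in E$ and $b\in A$, put $c_\chi(b)=b^{-1}\tilde\chi(b)$, and define
\[
O_\chi=\{\overline{c_\chi(b)}\diamond\chi\mid b\in A\}\subseteq E,\qquad \Gamma_\chi=\{(b,c_\chi(b))\mid b\in A,\ c_\chi(b)\diamond\chi=\chi\}\subseteq G.
\]

\begin{Lem}\label{LemOmega}
The stabilizer of $(e,\chi)$ in $G$ is $\Gamma_\chi$. Every $G$-orbit in $\Omega$ meets $\{e\}\times E$, and the orbit of $(e,\chi)$ meets it in $\{e\}\times O_\chi$. In particular, the sets $O_\chi$ partition $E$.
\end{Lem}

\begin{proof}
The element $(b,a)$ fixes $(e,\chi)$ if and only if $(a,a\diamond\chi)=(e,\chi)\bullet b=(c_\chi(b),\chi)$. Next, $\bar u\circ(u,\chi)$ lies in $\{e\}\times E$. Finally, the orbit of $(e,\chi)$ consists of the points $a\circ((e,\chi)\bullet b)=(a\circ c_\chi(b),a\diamond\chi)$.
\end{proof}

For a subgroup $L\subseteq\Gamma_\chi$, define $p$ and $\pi$ on $G/L$ by $(p(\gamma L),\pi_{\gamma L})=\gamma(e,\chi)$. This makes $G/L$ a framed $Z$-action, with $y\bullet z=y\bullet|z|$. Let $X(\chi,L)=p^{-1}(e)$ be the corresponding solution, given by \eqref{Eqk}. We call a solution \emph{indecomposable} if it is non-empty and is not a disjoint union of two non-empty subsolutions.

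\begin{Theorem}\label{TheoClass}
Let $r$ be a non-degenerate braiding on $Z$. Every non-degenerate solution of the reflection equation, and in particular every bijective one, is a disjoint union of indecomposable non-degenerate solutions.

Let $\chi$ run through representatives of the sets $O_\chi$, and let $L$ run through representatives of the conjugacy classes of subgroups of $\Gamma_\chi$. Then $X(\chi,L)$ runs exactly once through the isomorphism classes of indecomposable non-degenerate solutions. Moreover:
\begin{enumerate}
\item $X(\chi,L)$ has $\#O_\chi\cdot[\Gamma_\chi:L]$ elements;
\item the solution $X(\chi,L)$ is bijective if and only if $\chi$ is an automorphism of $(Z,*)$;
\item if $r$ is injective, then $X(\chi,L)$ is a restriction of a braided action if and only if $L$ contains $(b,e)$ for all $b$ with $\tilde\chi(b)=b$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{LemToA} and \eqref{EqFrameA}, a framed non-degenerate $Z$-action is the same as a $G$-set $Y$ with a $G$-map $(p,\pi)\colon Y\to\Omega$. The equivalence of Theorem \ref{TheoFramed} respects disjoint unions. So the decomposition of $Y$ into orbits decomposes the solution, and indecomposable solutions correspond to transitive $Y$. A transitive $G$-set over $\Omega$ is classified by an orbit in $\Omega$, together with a conjugacy class of subgroups of the stabilizer of a chosen point in that orbit. The classification now follows from Lemma \ref{LemOmega}.

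The set $X(\chi,L)$ is the preimage of $\{e\}\times O_\chi$, and each fibre has $[\Gamma_\chi:L]$ elements. This gives (1). All $\chi_x$ are of the form $a\diamond\chi$, so (2) follows from Proposition \ref{PropInv}(2).

For (3), note that the classes of $\approx$ are the orbits of the normal subgroup $N=\{(b,e)\mid b\in A\}$ of $G$. Two points of $X(\chi,L)$ in the same $N$-orbit have the same image in $\Omega$, because $\pi$ is $N$-invariant. So the condition of Theorem \ref{TheoEmb}(2) says that each point of $X(\chi,L)$ has the same stabilizer in $N$ as its image in $\Omega$. As $N$ is normal and $G$ acts transitively, it is enough to test this at the coset $L$. There it reads $N\cap\Gamma_\chi\subseteq L$, and $N\cap\Gamma_\chi=\{(b,e)\mid\tilde\chi(b)=b\}$.
\end{proof}

\begin{Exa}
Let $Z=\Z/3\Z$ and $r(w,z)=(z,-w-z)$. The action $\lambda$ is trivial, so the two laws of $A$ agree. The squares of the three generators coincide and are central, with quotient $S_3$. Hence
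\[
A=\{(\sigma,m)\in S_3\times\Z\mid \operatorname{sgn}(\sigma)=(-1)^m\}\cong\Z/3\Z\rtimes\Z,\qquad \rho_{(\sigma,m)}=\sigma,
\]
and $r$ is injective. Every $\chi\in S_3$ is a rack automorphism, and $\tilde\chi$ conjugates the first coordinate by $\chi$. The elements $c_\chi(b)$ lie in $A_3\times\{0\}$, which acts freely on $S_3$ through $\diamond$. It follows that $O_\chi$ is the conjugacy class of $\chi$, and that $\Gamma_\chi$ is the fixed group of $\tilde\chi$. For $\chi$ the identity, a $3$-cycle or a transposition, we get respectively
\[
\#O_\chi=1,\ 2,\ 3,\qquad \Gamma_\chi\cong\Z/3\Z\rtimes\Z,\quad \Z/3\Z\times\Z,\quad \Z .
\]
The first group has $1$, $2$ or $3$ conjugacy classes of subgroups of index $d$, according as $3\nmid d$, $d\equiv3\pmod 6$ or $6\mid d$. The second has $4$ subgroups of index $d$ if $3\mid d$, and one otherwise. The third has one for each $d$.

So the number of indecomposable bijective solutions over an $n$-element set, up to isomorphism, is $1$, $2$, $3$ or $8$, according as $\gcd(n,6)$ is $1$, $2$, $3$ or $6$. All of them are restrictions of finite generalized braided actions. Only three, those with $L=\Gamma_\chi$, are restrictions of braided actions.
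\end{Exa}

\end{document}
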